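\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{dfn}{DEFINITION}
\newtheorem{theorem}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{cor}{COROLLARY}
\newtheorem{prop}{PROPOSITION}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\begin{document}
\title{Schinzel's problem on the reduced length\\ and bounded linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
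Schinzel asked how to compute the reduced length $l(P)$ of a polynomial $P$.
We prove that $l(P)$ is an algebraic number whenever the coefficients of $P$ are,
and that computing it exactly for squarefree $P$ is equivalent to deciding the
positivity of simple linear recurrences. Together with the recent solution of the
latter problem, this gives an algorithm for all squarefree polynomials, and thus for the reduced
length of every algebraic number. A real polynomial is left out only if it has both a
root of unity as a zero and a multiple zero outside the unit circle. We show that an algorithm for these
would decide the positivity of all linear recurrences.
\end{abstract}

\section{Introduction}\label{section1}
For a polynomial $P\in\C[X]$, its length $L(P)$ is the sum of the absolute values of its
coefficients. The object of this paper is the \emph{reduced length}
\[
l(P):=\inf\{L(PG)\mid G\in\C[X] \mbox{ is monic}\}.
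\]
If $P$ is real, then real multipliers $G$ suffice, as one sees by taking real parts.
This quantity comes from the distribution of powers modulo one. Let $\alpha>1$ be an algebraic
number with minimal polynomial $P\in\Z[X]$, and put $P^*(X)=X^{\deg P}P(1/X)$.
Dubickas \cite{Dub} proved that the fractional parts of $\xi\alpha^n$ satisfy
\begin{equation}\label{eqn:1-1}
\limsup_{n\to\infty}\{\xi\alpha^n\}-\liminf_{n\to\infty}\{\xi\alpha^n\}
\ge \frac{1}{\min\{l(P),l(P^*)\}}
\end{equation}
for every $\xi>0$, provided that $\xi\notin\Q(\alpha)$ when $\alpha$ is a Pisot or a Salem number.
The denominator is called the reduced length of $\alpha$. Chen, Ye and Zheng \cite{CYZ} recently
extended (\ref{eqn:1-1}) to linear recurrences.

Since the degree of $G$ is unbounded, the definition does not tell us how to find $l(P)$. This is the
problem posed and studied by Schinzel in \cite{Sch1,Sch2,Sch3}. For real $P$, he solved it in \cite{Sch1}
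in three cases: when no zero lies on the unit circle; when all zeros lie in the closed unit disc; and when
just one zero, possibly multiple, lies on the circle and the zeros outside are real and of the same sign.
The paper \cite{Sch2} treats further cubic polynomials, and \cite{Sch3} deals with complex coefficients.
The main difficulty is caused by zeros on the unit circle. For instance, the three cases above
contain the minimal polynomial of no Salem number.

In this paper we give a formula for $l(P)$ which holds for every $P$. It expresses $l(P)$ by a maximum over
bounded linear recurrences, subject to finitely many conditions on their terms and to one condition on a torus.
It follows that $l(P)$ is algebraic if the coefficients of $P$ are algebraic. We then solve Schinzel's
problem for every such $P$ without multiple zeros outside the unit circle, and for every such real $P$ which does not vanish
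at a root of unity. In particular, the constant in (\ref{eqn:1-1}) is always an algebraic number which can be
computed exactly.

Let us be precise about what is used and what is left. We prove that the computation of $l(P)$
for these polynomials is \emph{equivalent} to the Positivity Problem for simple linear recurrences.
The decidability of that problem is a result of the preprints \cite{Pos1,Pos2} of December 2026, and we
quote it only to deduce Corollary \ref{cor:main}. For the remaining polynomials we compute $l(P)$ to any
given precision, but not exactly. We prove that an exact algorithm for them would solve the general Positivity
Problem, which is open.

Some of our tools are familiar in other contexts. Duality is a standard device for $\ell^1$
minimization in control theory \cite{DP}, and so is the passage from a compact family of constraints to a finite one
in semi-infinite programming \cite{HK}. The study of the sign of a recurrence through a torus and the
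Subspace Theorem follows Ouaknine and Worrell \cite{OW2,OW3}. It was combined with convexity and algebraic points
by Ouaknine, Sousa Pinto and Worrell \cite{OSW}.

Two examples show the phenomena which occur. Let
\[
P_b(X)=(X-b)(2X^2-X+2),
\]
whose zeros $(1\pm\sqrt{-15})/4$ lie on the unit circle and are not roots of unity.
The length of $P_{-2}=2X^3+3X^2+4$ cannot be reduced: we have $l(P_{-2})=9$ by Remark \ref{rem:ex}.
On the other hand, $P_{18}=2X^3-37X^2+20X-36$ has length $95$, while Theorem \ref{thm:cubic} gives
\[
l(P_{18})=38+4\sqrt{79}\approx 73.55 .
\]
This number does not belong to the splitting field of $P_{18}$.

\section{Basic notation}\label{section2}
Throughout the paper $P(X)=a(X-\alpha_1)\cdots(X-\alpha_d)$ with $d\ge1$ and $a\ne0$. We put
\[
F(z):=\prod_{i=1}^d(1-\alpha_iz)=\sum_{j=0}^dF_jz^j,\qquad F_0=1.
\]
Let $\K=\R$ if $P$ is real, and $\K=\C$ otherwise. We denote by $\U$ the set of bounded sequences
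$u=(u_n)_{n\ge0}$ in $\K$ such that
\begin{equation}\label{eqn:2-1}
F_0u_n+F_1u_{n+1}+\cdots+F_du_{n+d}=0\qquad(n\ge0).
\end{equation}
Such a sequence is determined by $u_1,\dots,u_d$. Let $\zeta_1,\dots,\zeta_s$ be the distinct zeros of $P$ on the unit
circle, where $s\ge 0$. Then $\U$ consists of the $\K$-valued sequences of the form
\begin{equation}\label{eqn:2-2}
u_n=v_n+w_n,\qquad v_n=\sum_{i=1}^sc_i\zeta_i^{-n},\qquad w_n=\sum_{|\alpha|>1}p_\alpha(n)\alpha^{-n}.
\end{equation}
Here $\alpha$ runs over the distinct zeros of $P$ outside the unit circle, and $p_\alpha$ is a polynomial of
degree less than the multiplicity of $\alpha$. Both $(v_n)$ and $(w_n)$ belong to $\U$.
We regard $\U$ as a real vector space, and take as coordinates the real and imaginary parts of the $c_i$ and of the
coefficients of the $p_\alpha$.

Let $\A$ be the field of real algebraic numbers. We call $u$ \emph{algebraic} if its coordinates lie in $\A$, and
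an affine subspace of $\U$ \emph{algebraic} if it is defined by linear equations over $\A$.
To \emph{compute} an element of $\A$ means to find its minimal polynomial and an isolating interval.

We shall use the following known results.
\begin{enumerate}
\item[(K)] (Kronecker.) Let $\tau_1,\dots,\tau_h$ have modulus $1$. The closure of
$\{(\tau_1^n,\dots,\tau_h^n)\mid n\ge0\}$ is the group of all $(t_1,\dots,t_h)$ with $|t_i|=1$ such that
$\prod t_i^{m_i}=1$ for every $(m_i)\in\Z^h$ with $\prod\tau_i^{m_i}=1$. Each of its points is a limit along
a sequence $n\to\infty$. If the $\tau_i$ are algebraic, a basis of the lattice of these $(m_i)$ can be
computed (Masser \cite{Mas}).
\item[(T)] (Tarski; see \cite{BPR}.) Let $k$ be a real closed subfield of $\R$. A subset of $\R^m$ given by a
first order formula of ordered fields with parameters in $k$ is semialgebraic over $k$, and its points with coordinates
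in $k$ are dense in it. For $k=\A$ the elimination of quantifiers is effective.
\item[(S)] (Skolem--Mahler--Lech; see \cite{EPSW}.) Let $\gamma_1,\dots,\gamma_h\in\C\setminus\{0\}$ be such that no
$\gamma_i/\gamma_j$ $(i\ne j)$ is a root of unity, and let $p_1,\dots,p_h\in\C[X]$ be not all zero. Then
$\sum_ip_i(n)\gamma_i^n=0$ for only finitely many integers $n\ge0$.
\item[(G)] (Evertse \cite{Ev}, van der Poorten and Schlickewei \cite{PS}; see the appendix of \cite{FH}.)
If moreover the $\gamma_i$ in (S) are algebraic of modulus $1$ and the $p_i$ are algebraic constants, then for each
$\epsilon>0$ we have $|\sum_ip_i\gamma_i^n|\ge e^{-\epsilon n}$ for all sufficiently large $n$.
\end{enumerate}

Let $\T$ be the closure of $\{(\zeta_1^{-n},\dots,\zeta_s^{-n})\mid n\ge0\}$. For $u$ as in (\ref{eqn:2-2}) and $t\in\T$, put
\[
u(t):=c_1t_1+\cdots+c_st_s .
\]
If $s=0$, then $\T$ is a point and $u(t)=0$. By (K), the numbers $u(t)$ are the limit points of the sequence $u$.

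The nonzero zeros of $P$ and their complex conjugates generate a finitely generated multiplicative group. Let $M$ be
the order of its torsion subgroup, and $\Gamma$ the group of its $M$-th powers. Then $\Gamma$ is free abelian.

\begin{lem}\label{lem:2-1}
Let $u\in\U$ and $1\le r\le M$. If $|u_{Mn+r}|=1$ for infinitely many $n\ge0$, then there is $\gamma\in\Gamma$ such that
$|\gamma|=1$ and $u_{Mn+r}=u_r\gamma^n$ for all $n\ge0$.
\end{lem}
\begin{proof}
The sequences $\sum_{\gamma\in\Gamma}p_\gamma(n)\gamma^n$, with finitely many nonzero polynomials $p_\gamma$, form a ring
isomorphic to the group ring of $\Gamma$ over $\C[X]$. This is a ring of Laurent polynomials over $\C[X]$, so its units are the sequences
$c\gamma^n$ with $c\in\C\setminus\{0\}$. It contains $x_n=u_{Mn+r}$ and $\overline{x_n}$. By (S) we have
$x_n\overline{x_n}=1$ for all $n$. Hence $(x_n)$ is a unit, and the assertion follows.
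\end{proof}

\section{A formula for the reduced length}\label{section3}
All our results rest on the formula of this section. For $N\ge d$, define the compact convex sets
\begin{align*}
\CC&:=\{u\in\U\mid |u_n|\le1\mbox{ for all }n\ge1\},\\
\CC_N&:=\{u\in\U\mid |u_n|\le1\mbox{ for }1\le n\le N,\ |u(t)|\le1\mbox{ for all }t\in\T\}.
\end{align*}
No condition is imposed on $u_0$. We have $\CC\subset\CC_{N+1}\subset\CC_N$. Put
\[
\lambda:=\max_{u\in\CC}\Re u_0,\qquad \lambda_N:=\max_{u\in\CC_N}\Re u_0 .
\]
Fix a rational $\theta\in(0,1)$ with $\theta>1/|\alpha|$ for all zeros $\alpha$ outside the unit circle. Since $\CC_d$ is
bounded, there is a positive integer $\kappa$ such that
\begin{equation}\label{eqn:3-1}
|w_n|\le\kappa\theta^n\qquad(u\in\CC_d,\ n\ge0).
\end{equation}

\begin{theorem}\label{thm:formula}
(1) $l(P)=|a|(1+\lambda)$.\\
(2) $\lambda\le\lambda_N\le(1+\kappa\theta^N)\lambda$ for all $N\ge d$.\\
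(3) $\lambda_N=\lambda$ for all sufficiently large $N$.
\end{theorem}

\subsection{Duality}
We prove (1). Reversing the order of the coefficients, we get
\[
l(P)/|a|=\inf\{L(FG)\mid G\in\K[z],\ G(0)=1\}.
\]
Identify the polynomials without constant term with elements of the space $\ell^1$ of summable sequences in $\K$ indexed by
$n\ge1$. Then $l(P)/|a|-1$ is the distance from $F-1$ to the linear span of $zF,z^2F,\dots$.
By the Hahn--Banach theorem, this distance is the maximum of
\[
\Re\,(-F_1u_1-\cdots-F_du_d)
\]
over the sequences $(u_n)_{n\ge1}$ in $\K$ with $|u_n|\le1$ which annihilate every $z^nF$ $(n\ge1)$. The last condition is
(\ref{eqn:2-1}) for $n\ge1$. Putting $u_0:=-F_1u_1-\cdots-F_du_d$, we obtain exactly the elements of $\CC$. This proves (1).

\subsection{Reduction to finitely many terms}
If $u\in\CC_N$ and $n>N$, then $|u_n|\le|v_n|+|w_n|\le1+\kappa\theta^N$. Thus $u/(1+\kappa\theta^N)\in\CC$, which gives (2).

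For (3) we may assume $\lambda>0$, in view of (2). Let $\F$ be the set of the linear forms
\[
u\mapsto\Re(\omega u_n)\quad(n\ge1),\qquad u\mapsto\Re(\omega u(t))\quad(t\in\T)
\]
on $\U$, where $\omega\in\K$ and $|\omega|=1$. The forms of the second kind make up a compact set, and by (\ref{eqn:2-2}) those of the first kind
approach this set as $n\to\infty$. Hence $\F$ is compact. As $\U$ has finite dimension, the convex hull of $\F$ is compact as well.
Note that $\max_{\phi\in\F}\phi(u)=\sup_{n\ge1}|u_n|$, which is positive for $u\ne0$.

We claim that the form $u\mapsto\lambda^{-1}\Re u_0$ lies in this convex hull. Otherwise the separation theorem gives $u\in\U$ with
$\sup_{n\ge1}|u_n|<\lambda^{-1}\Re u_0$. Scaling $u$ so that the supremum is $1$, we contradict the definition of $\lambda$.
Therefore $\lambda^{-1}\Re u_0$ is a convex combination of finitely many elements of $\F$. If $N\ge d$ is at least as large as all indices $n$
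occurring in it, then each of these elements is at most $1$ on $\CC_N$. Thus $\lambda_N\le\lambda$, and the proof of
Theorem \ref{thm:formula} is complete.

\begin{rem}\label{rem:ex}
For $P=2X^3+3X^2+4$, take $u_n=3(-1/2)^n+v_n$, where $v_0=v_1=1/2$ and $v_{n+1}=v_n/2-v_{n-1}$.
Then $(u_0,u_1,u_2,u_3)=(7/2,-1,1/2,-1)$. The quantity $v_n^2-v_nv_{n+1}/2+v_{n+1}^2$ equals $3/8$ for all $n$, so that
$v_n^2\le2/5$ and $|u_n|<1$ for $n\ge4$. Hence $l(P)\ge 2(1+7/2)=9=L(P)$.
\end{rem}

\section{Applications to Schinzel's problem}\label{section4}
We now state the main results. The first one holds without any restriction on the zeros.

\begin{theorem}\label{thm:alg}
(1) $l(P)$ is algebraic over the field generated by the real and imaginary parts of the coefficients of $P$.\\
(2) There is an algorithm which, given $P$ with algebraic coefficients and a rational $\epsilon>0$, finds a rational number
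within $\epsilon$ of $l(P)$.
\end{theorem}

If $P\in\Q[X]$ has no zero on the unit circle, then $\CC_N$ is a polytope, and $l(P)$ lies in the splitting field of $P$
(cf.\ \cite{Sch1}). In general it does not.

\begin{theorem}\label{thm:cubic}
For every integer $b\ge18$ we have
\[
l\bigl((X-b)(2X^2-X+2)\bigr)=2+2b+\sqrt{4b^2-2b+4}.
\]
This number does not belong to the splitting field $\Q(\sqrt{-15})$.
\end{theorem}

To compute $l(P)$ exactly, we have to recognize an index $N$ with $\lambda_N=\lambda$. The proof of
Theorem \ref{thm:formula} gives no such index. By an \emph{integer recurrence} we mean a sequence $(x_n)_{n\ge0}$ given by
integer initial values and a relation $x_{n+h}=b_1x_{n+h-1}+\cdots+b_hx_n$ with $b_i\in\Z$ and $b_h\ne0$. It is \emph{simple} if
$X^h-b_1X^{h-1}-\cdots-b_h$ is squarefree. The \emph{Positivity Problem} is to decide whether $x_n\ge0$ for all $n$.

\begin{dfn}
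We call $P$ regular if it satisfies at least one of the following.\\
(R1) $P$ has no multiple zero $\alpha$ with $|\alpha|>1$.\\
(R2) $P$ has no zero on the unit circle.\\
(R3) $P$ is real and no zero of $P$ is a root of unity.
\end{dfn}

\begin{theorem}\label{thm:upper}
From an algorithm for the Positivity Problem for simple integer recurrences, one obtains an algorithm which computes $l(P)$
for every regular $P$ with algebraic coefficients.
\end{theorem}

\begin{theorem}\label{thm:lower}
Given an integer recurrence $(x_n)$, one can compute $P_1\in\Z[X]$, all of whose zeros have modulus greater than $1$, such that
\[
x_n\ge0\mbox{ for all }n\ge0\quad\Longleftrightarrow\quad l\bigl((X-1)P_1\bigr)=L(P_1)+|P_1(1)| .
\]
The polynomial $P_1$ is squarefree if and only if the given recurrence is simple.
\end{theorem}

By these two theorems, Schinzel's problem for regular polynomials, the same problem for squarefree integer polynomials, and the
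Positivity Problem for simple recurrences are reducible to one another. The last problem was solved up to order $9$ in \cite{OW2}.
For arbitrary order, the following is proved in \cite{Pos1}; see also \cite{Pos2}.
\begin{enumerate}
\item[(P)] There is an algorithm which decides, for a given simple integer recurrence, whether all its terms are nonnegative.
\end{enumerate}

\begin{cor}\label{cor:main}
There is an algorithm which computes $l(P)$ for every regular $P$ with algebraic coefficients. In particular, the reduced length of every
algebraic number can be computed.
\end{cor}

\begin{cor}\label{cor:hard}
An algorithm which computes $l(P)$ for the non-regular $P\in\Z[X]$ would solve the Positivity Problem for all integer recurrences.
\end{cor}

Corollary \ref{cor:main} follows from Theorem \ref{thm:upper} and (P), since a minimal polynomial $P$ and its reciprocal $P^*$ both satisfy (R1).
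Corollary \ref{cor:hard} follows from Theorem \ref{thm:lower}, since every integer recurrence also satisfies a relation which is not simple.
Ouaknine and Worrell \cite{OW1} showed that a solution of the Positivity Problem, even in order $6$, would settle long-standing questions
of Diophantine approximation.

\begin{rem}\label{rem:baker}
The result (P) is not needed under (R2), nor under (R3) when the zeros on the upper half of the unit circle are multiplicatively independent.
The latter case contains the minimal polynomials of all Salem numbers \cite[Chapter III]{Sal}. We verify this after the proof of
Theorem \ref{thm:upper}.
\end{rem}

\section{Proof of Theorems in Section \ref{section4}}\label{section5}
\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $k$ be the field of the real numbers which are algebraic over the field in the statement. It is real closed, and it contains the real and imaginary
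parts of the zeros of $P$. By (K), the group $\T$ is defined by finitely many equations over $\Q$. Hence $\CC_N$ and the one-point set
$\{\lambda_N\}$ are given by first order formulas with parameters in $k$. By (T) we have $\lambda_N\in k$, and (1) follows from
Theorem \ref{thm:formula}.

If the coefficients are algebraic, these formulas can be written down, by the last part of (K). So we can compute each $\lambda_N$, a bound for the
coordinates on $\CC_d$, and thereby a constant $\kappa$ in (\ref{eqn:3-1}). Now (2) follows from
$0\le\lambda_N-\lambda\le\kappa\theta^N\lambda_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Put $\zeta=(1+\sqrt{-15})/4$ and $\varrho=|b-\zeta|=|1-b\zeta|$. Then $\varrho^2=b^2-b/2+1<b^2$. The elements of $\U$ are
$u_n=cb^{-n}+\Re(\beta\zeta^n)$ with $c\in\R$ and $\beta\in\C$. As $\zeta$ is not an algebraic integer, it is not a root of unity.
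Thus $u\in\CC$ implies $|\beta|\le1$ and
\[
u_0=bu_1+\Re\bigl(\beta(1-b\zeta)\bigr)\le b+\varrho .
\]
Equality holds if $\beta=(1-b\overline{\zeta})/\varrho$ and $c$ is chosen so that $u_1=1$. We show that this sequence lies in $\CC$. We have
\[
u_{m+1}=(1-\Re y_0)b^{-m}+\Re y_m,\qquad y_m:=(\zeta-b)\zeta^m/\varrho,\quad |y_m|=1,
\]
so it suffices to prove $1-|\Re y_m|\ge2b^{-m}$ for $m\ge1$. The numbers $q_m:=\Im(\zeta^{m+1})/\Im\zeta$ satisfy
$q_{m+1}=q_m/2-q_{m-1}$ and
\[
(q_0,q_1,q_2,q_3,q_4)=\left(1,\frac12,-\frac34,-\frac78,\frac5{16}\right).
\]
Moreover,
\begin{equation}\label{eqn:5-1}
1-|\Re y_m|\ge\frac{(\Im y_m)^2}{2}\ge\frac{15}{32}\cdot\frac{(q_m-bq_{m-1})^2}{b^2}.
\end{equation}
For $1\le m\le4$ we have $|q_m-bq_{m-1}|\ge b/2$, so the right side of (\ref{eqn:5-1}) is at least $15/128>2/b$.
Next, $2^mq_m$ is an odd integer for all $m\ge 0$ by induction, whence $|q_m-bq_{m-1}|\ge2^{-m}$. For $m\ge5$ it therefore suffices that
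$(b/4)^m\ge64b^2/15$. This holds because $b^3\ge5832>65536/15$.

Consequently $\lambda=b+\varrho$, and Theorem \ref{thm:formula} gives the formula. Since $(2b-1)^2<4b^2-2b+4<(2b)^2$, the value is real and
irrational. Hence it is not in $\Q(\sqrt{-15})$.
\end{proof}

For Theorem \ref{thm:upper} we need two lemmas and a proposition. Until the end of its proof, $P$ has algebraic coefficients.
The first lemma is a routine passage from algebraic to integer sequences.

\begin{lem}\label{lem:trace}
Let $x_n=\sum_{j}c_j\gamma_j^n$ $(n\ge0)$ be a real sequence, where the $c_j$ and $\gamma_j\ne0$ are finitely many given algebraic numbers. One can
compute a simple integer recurrence $(z_n)$ such that $z_n$ and $x_n$ have the same sign for every $n\ge0$.
\end{lem}
\begin{proof}
Let $K'$ be the field generated by the $c_j$ and $\gamma_j$, and put $K=K'\cap\R$ and $h=[K:\Q]$. Take a positive integer $g$ such that all $gc_j$
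and $g\gamma_j$ are algebraic integers. Then $y_n=g^{n+1}x_n$ is an integer of $K$, and we can find $B\ge1$ such that all conjugates of $y_n$ have
modulus at most $B^{n+1}$. Taking the norm, we see that $y_n=0$ or $|y_n|\ge B^{-(h-1)(n+1)}$.

By Minkowski's theorem there is an integer $\eta\ge1$ of $K$ whose images under the other $h-1$ embeddings have modulus less than $B^{-h}/h$.
We find it by enumeration. Put $z_n=\mathrm{Tr}_{K/\Q}(\eta^{n+1}y_n)\in\Z$. If $y_n=0$, then $z_n=0$. Otherwise
\[
|z_n-\eta^{n+1}y_n|\le(h-1)\bigl(B^{1-h}/h\bigr)^{n+1}<|\eta^{n+1}y_n| .
\]
So the signs agree. Finally, $z_n=[K':K]^{-1}\mathrm{Tr}_{K'/\Q}(\eta^{n+1}y_n)$ is a linear combination of the $n$-th powers of the conjugates of the
nonzero algebraic integers $\eta g\gamma_j$. Hence $(z_n)$ is a simple integer recurrence.
\end{proof}

\begin{lem}\label{lem:gap}
Assume (R2) or (R3), and let $u\in\CC_d$ be algebraic. Then for all sufficiently large $n$ we have
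\begin{equation}\label{eqn:5-2}
1-|v_n|^2\ge2\kappa\theta^n .
\end{equation}
Moreover, (\ref{eqn:5-2}) implies $|u_n|\le1$.
\end{lem}
\begin{proof}
Fix $1\le r\le M$. Suppose that $|v_{Mn+r}|=1$ for all $n$. This is impossible under (R2), where $v=0$. Under (R3), Lemma \ref{lem:2-1} gives
$v_{Mn+r}=v_r\gamma^n$ with $v_r\neq 0$, where $\gamma$ is necessarily one of the $\zeta_i^{-M}$. As $v$ is real and $\Gamma$ is torsion free, we get $\gamma=1$,
contrary to (R3).

Thus $1-|v_{Mn+r}|^2$ is a nonzero linear combination, with algebraic coefficients, of the $n$-th powers of elements of $\Gamma$ of
modulus $1$. It is nonnegative since $u\in\CC_d$. Now (G) gives (\ref{eqn:5-2}). By (\ref{eqn:3-1}), this inequality implies
$|u_n|\le|v_n|+(1-|v_n|^2)/2\le1$.
\end{proof}

The set $\CC$ is defined by infinitely many inequalities, and a point where $\Re u_0$ is maximal on $\CC_N$ need not lie in $\CC$, even if
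$\lambda_N=\lambda$. The next statement overcomes this difficulty.

\begin{prop}\label{prop:max}
If $P$ is regular, then there is an algebraic $u\in\CC$ with $\Re u_0=\lambda$.
\end{prop}
\begin{proof}
Let $\OO=\{u\in\CC\mid\Re u_0=\lambda\}$, and let $V$ be the smallest algebraic affine subspace of $\U$ containing $\OO$. Since $\lambda\in\A$ by
Theorem \ref{thm:alg}, we have $\Re u_0=\lambda$ on $V$. Hence $\OO=\CC\cap V$. We shall prove that the affine hull of $\OO$ is $V$. Then the convex set
$\OO$ has an interior point in $V$, and so it contains an algebraic point.

\emph{Step 1.} There are countably many algebraic affine subspaces $V'\subsetneq V$, and none of them contains $\OO$. As $\OO$ has positive Lebesgue
measure in its affine hull, there is $u^*\in\OO$ which lies in no such $V'$.

Call $r\in\{1,\dots,M\}$, and also its residue class modulo $M$, \emph{special} if $|u^*_{Mn+r}|=1$ for infinitely many $n$. For special $r$, take
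$\gamma$ from Lemma \ref{lem:2-1} applied to $u^*$. The equations $u_{Mn+r}=u_r\gamma^n$ $(n\ge0)$ define an algebraic subspace of $\U$. It contains $u^*$, and therefore it
contains $V$. Thus
\begin{equation}\label{eqn:5-3}
|u_{Mn+r}|=|u_r|\qquad(u\in V,\ n\ge0,\ r\mbox{ special}).
\end{equation}
Choose $N\ge\max\{M,d\}$ such that $|u^*_m|<1$ for all $m>N$ outside the special classes.

\emph{Step 2.} We find a nonempty open subset $\Omega$ of $V$, contained in $\CC_N$, such that every algebraic $u\in\Omega$ satisfies $|u_m|\le1$
for all sufficiently large $m$. We use the following observation. If a convex set $S$ with $\OO\subset S\subset V$ is semialgebraic over $\A$, then it has an interior point in $V$.
Indeed, its algebraic points are dense in it by (T), so its affine hull is algebraic and hence equals $V$.

Under (R2) or (R3), Lemma \ref{lem:gap} shows that we may take for $\Omega$ the interior of $\CC_N\cap V$ in $V$.

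Assume (R1). For each $1\le r\le M$ we have a finite expansion
\begin{equation}\label{eqn:5-4}
1-|u_{Mn+r}|^2=\sum_{\gamma\in\Gamma}b_\gamma(u)\gamma^n,
\end{equation}
where the $b_\gamma$ are polynomials with algebraic coefficients in the coordinates of $u$. If all $b_\gamma$ vanish identically on $V$, then
$|u_{Mn+r}|=1$ on $V$, and we put $S_r=V$ and $Z_r=\emptyset$. Otherwise let $\rho$ be the largest modulus of a $\gamma$ for which $b_\gamma$ does not vanish identically on $V$. Put
\[
\Delta_n(u):=\sum_{|\gamma|=\rho}b_\gamma(u)(\gamma/\rho)^n,\qquad
S_r:=\{u\in V\mid\Delta_n(u)\ge0\mbox{ for all }n\ge0\},
\]
and let $Z_r$ be the set of common zeros in $V$ of the $b_\gamma$ with $|\gamma|=\rho$. The set $Z_r$ is closed and nowhere dense in $V$.

Choose $n_k\to\infty$ such that $(\gamma/\rho)^{n_k}\to1$ for all $\gamma$ of modulus $\rho$ in (\ref{eqn:5-4}). Then
\[
\Delta_n(u)=\lim_{k\to\infty}\rho^{-n-n_k}\bigl(1-|u_{M(n+n_k)+r}|^2\bigr)\qquad(u\in V).
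\]
Hence $\Delta_n$ is real and concave on $V$, and nonnegative on $\OO$. So $S_r$ is convex and contains $\OO$. By (K), the condition on all $n$ in its definition
can be replaced by a condition on all points of a group defined by finitely many equations. Thus $S_r$ is semialgebraic over $\A$.

If $u\in S_r\setminus Z_r$ is algebraic and $\epsilon>0$, then (G) gives $\Delta_n(u)\ge e^{-\epsilon n}$ for large $n$. The other terms of
(\ref{eqn:5-4}) are $O(\rho_1^n)$ with some $\rho_1<\rho$. Taking $\epsilon<\log(\rho/\rho_1)$, we get $|u_{Mn+r}|<1$ for large $n$.
Therefore we obtain $\Omega$ by removing $Z_1\cup\dots\cup Z_M$ from the interior of $\CC_N\cap S_1\cap\dots\cap S_M$ in $V$.

\emph{Step 3.} Let $u\in\Omega$ be algebraic, and consider $u'=u^*+\tau(u-u^*)\in V$ with $0<\tau\le1$. By convexity, $|u'_m|\le1$ for $m\le N$, and also for all
$m$ beyond a bound independent of $\tau$. By (\ref{eqn:5-3}) the same holds throughout the special classes. For the finitely many remaining $m$ we have $|u^*_m|<1$.
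Hence $u'\in\CC\cap V=\OO$ for small $\tau$, and so $u$ lies in the affine hull of $\OO$. Since the algebraic points are dense in $\Omega$, this hull is $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Enumerate the pairs $(u,N)$, where $u\in\U$ is algebraic and $N\ge d$. For each pair, first check by (T) whether $u\in\CC_N$ and $\Re u_0=\lambda_N$. If so, test whether
\begin{align}
1-|u_n|^2&\ge0\quad\mbox{for all }n>N&&\mbox{if $P$ satisfies (R1)},\label{eqn:5-5}\\
1-|v_n|^2-2\kappa\theta^n&\ge0\quad\mbox{for all }n>N&&\mbox{if $P$ satisfies (R2) or (R3)}.\label{eqn:5-6}
\end{align}
If both cases apply, either test may be used. After a shift of the index, the sequences on the left have the form required in Lemma \ref{lem:trace}. So the given algorithm carries out the test.

If a pair passes the test, then $u\in\CC$; for (\ref{eqn:5-6}) this follows from Lemma \ref{lem:gap}. Hence $\lambda\ge\Re u_0=\lambda_N\ge\lambda$, and we output
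$l(P)=|a|(1+\lambda_N)$. Some pair does pass: by Theorem \ref{thm:formula} and Lemma \ref{lem:gap}, it suffices to take $u$ from Proposition \ref{prop:max} and
$N$ sufficiently large.
\end{proof}

We now verify Remark \ref{rem:baker}, by carrying out the test (\ref{eqn:5-6}) directly. This is trivial if $v=0$. Otherwise
$v_n=\sum_j\Re(\beta_j\tau_j^n)$, where $\tau_1,\tau_2,\dots$ are the zeros on the upper half of the circle and, say, $\beta_1\ne0$. By their independence and (K), the condition
$u\in\CC_N$ implies $\sum_j|\beta_j|\le1$. Putting $y=\beta_1\tau_1^n/|\beta_1|$, we get
\[
1-|v_n|^2\ge1-|v_n|\ge|\beta_1|(1-|\Re y|)\ge|\beta_1|\,|y^2-1|^2/8 .
\]
As $\tau_1$ is not a root of unity, a comparison of heights shows that $y^2\ne1$ beyond a computable bound for $n$. Then Baker's theorem \cite{BW} gives $|y^2-1|\ge n^{-c}$ for $n\ge 2$, with a
computable $c$. So only a computable finite set of indices remains to be checked.

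\medskip
We turn to the converse. The next lemma converts an equality for the reduced length into a condition on the coefficients of a rational function.
Let $E(t)=\sum_{j=0}^De_jt^j\in\R[t]$ have no vanishing coefficient. Put $\chi_j=1$ if $e_j>0$ and $\chi_j=0$ otherwise. For $\delta\ge0$ define
\begin{equation}\label{eqn:5-7}
W_\delta[E](t):=1-\sum_{m=1}^{D-1}\left(\sum_{i=1}^{D-m}\chi_ie_{m+i}\delta^i\right)t^m .
\end{equation}

\begin{lem}\label{lem:crit}
Suppose that $D\ge 1$, $e_0=1$, $e_D>0$, $\delta>0$, and that $E$ has no zero in $|t|\le\delta$. Put $P_1(X)=E(\delta X)$ and $W_\delta[E]/E=\sum_{m\ge0}y_mt^m$. Then
$l((X-1)P_1)=L(P_1)+|P_1(1)|$ if and only if $0\le\delta^my_m\le1$ for all $m\ge1$.
\end{lem}
\begin{proof}
Put $p_j=e_j\delta^j$. All zeros of $P_1$ have modulus greater than $1$, and $P_1(1)>0$ because $P_1(0)=1$. For $P=(X-1)P_1$, the space $\U$ consists of the sequences $u_n=c-z_n$,
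where $c\in\R$ and $(z_n)$ is a real sequence with
\begin{equation}\label{eqn:5-8}
\sum_{j=0}^Dp_jz_{n+D-j}=0\qquad(n\ge0).
\end{equation}
Here $z_n\to0$, and $c,z_1,\dots,z_D$ are arbitrary. If $u\in\CC$, then $|c|\le1$, and (\ref{eqn:5-8}) for $n=0$ gives
\[
p_D(1+u_0)=p_D+cP_1(1)-\sum_{j=0}^{D-1}p_ju_{D-j}\le L(P_1)+P_1(1).
\]
Since no $p_j$ vanishes, equality means that $c=1$ and $z_{D-j}=2\chi_j$ for $0\le j<D$. These data determine a unique $u\in\U$. By Theorem \ref{thm:formula}, the equality in the lemma holds
if and only if this $u$ lies in $\CC$, that is, $0\le z_n\le2$ for all $n>D$.

Write $z_{D+m}=2\delta^my'_m$. Then $y'_{-i}=\chi_i\delta^i$ for $0\le i<D$, and (\ref{eqn:5-8}) becomes
$\sum_{j=0}^De_jy'_{m-j}=0$. Hence the constant term of $E(t)\sum_{m\ge0}y'_mt^m$ is $1$, and for $m\ge1$ its coefficient of $t^m$ is
$-\sum_{i=1}^{D-m}e_{m+i}y'_{-i}$. So this product equals $W_\delta[E]$, and $y'_m=y_m$ for $m\ge0$.
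\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The plan is to place the given sequence at the odd indices of $(y_m)$, up to an error too small to change a sign.

\emph{Step 1: a target sequence.} Let $B\in\Z[t]$ be the least common multiple of $1-t$ and $1-b_1t-\cdots-b_ht^h$, normalized by $B(0)=1$. It is squarefree if and only if the
recurrence is simple. Write $1/B=\sum_{i\ge0}g_it^i$, and take an integer $\nu\ge1$ with $\sum_{i\ge1}|g_i|\nu^{-i}<1$. Then $B(1/\nu)\ne0$. Put $Q_0=(1-\nu t)B$.
The Taylor coefficients $\nu^n\sum_{i\le n}g_i\nu^{-i}$ of $1/Q_0$ are positive integers. Moreover,
\[
\sum_{n\ge0}(2x_n+1)t^n=\frac{A(t)}{Q_0(t)},\qquad A\in\Z[t],\quad\deg A<\deg Q_0 .
\]
For $0<\eta\le1$, put
\[
Q(t):=Q_0(t^2),\qquad q:=\deg Q,\qquad R(t):=1+\eta tA(t^2),\qquad \frac RQ=:\sum_{m\ge0}r_mt^m .
\]
Then $\deg R<q$, $r_{2n}\ge1$ and $r_{2n+1}=\eta(2x_n+1)$. In particular $|r_m|\ge\eta$ for all $m$. Also $Q$ is squarefree if and only if $B$ is.
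We compute an integer $\Lambda$, independent of $\eta$, such that $|r_m|+1\le\Lambda^m$ for $m\ge1$.

\emph{Step 2: sufficient conditions.} We look for rational numbers $0<\eta\le1$ and $0<\delta\le1/\Lambda$, and for $H\in\Q[t]$, such that:
\begin{enumerate}
\item[(a)] $H(0)=1$, and $H$ is squarefree and prime to $Q$;
\item[(b)] $E:=QH$ has no vanishing coefficient, its leading coefficient is positive, and it has no zero in $|t|\le\delta$;
\item[(c)] $W_\delta[E]-HR=QT$ with a polynomial $T$ such that $|T(t)|<\eta|H(t)|$ for $|t|\le1$.
\end{enumerate}
Suppose that they are found. Then
\[
\sum_{m\ge0}y_mt^m:=\frac{W_\delta[E]}{E}=\frac RQ+\frac TH ,
\]
and Cauchy's estimate gives $|y_m-r_m|<\eta$. Thus $y_m$ has the sign of $r_m$, and $\delta^my_m\le1$ for $m\ge1$. By Lemma \ref{lem:crit}, the polynomial $E(\delta X)$ has the properties required
of $P_1$, after clearing denominators.

By (T), the conditions (a)--(c) can be checked for any given $(\eta,\delta,H)$. Hence it suffices to prove that such a triple exists; we then find it by enumeration.

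\emph{Step 3: the case $\delta=0$.} All $O$-terms below refer to $\eta\to0$ and denote polynomials of bounded degree. For small rational $\eta$, multiplication by $R$ on
$\Q[t]/(Q)$ is close to the identity. So $R$ has an inverse $H_\eta$ modulo $Q$ of degree less than $q$, and $H_\eta=1-\eta tA(t^2)+O(\eta^2)$. Put
\[
H=H_\eta+Q\sum_{j=0}^{2q}J_jt^j,\qquad J_0=1-H_\eta(0),\qquad 0<J_j<\eta^2\quad(1\le j\le2q).
\]
Then $H(0)=1$ and $HR\equiv1\pmod Q$, so $H$ is prime to $Q$. Uniformly in $J_1,\dots,J_{2q}$ we have
\[
H=1-\eta tA(t^2)+O(\eta^2),\qquad T:=(1-HR)/Q=O(\eta^2).
\]
Fix $\eta$ so small that $|T|<\eta|H|$ on $|t|\le1$ for all these choices.

The polynomial $E=QH=QH_\eta+Q^2\sum_jJ_jt^j$ has degree $4q$ and a positive leading coefficient. For $1\le j\le4q$, its coefficient $e_j$ is a nonconstant affine function of
$J_1,\dots,J_{2q}$: it involves $J_j$ if $j\le2q$, and $J_{j-2q}$ if $j>2q$.

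The discriminant of $H$ is also a nonzero polynomial in $J_1,\dots,J_{2q}$. Indeed, $H^0:=H_\eta+J_0Q$ is prime to $tQ$. So
$H^0+J_{2q}t^{2q}Q$ has a multiple zero only if $-J_{2q}$ is one of the finitely many critical values of the nonconstant function $H^0/(t^{2q}Q)$.

We may therefore fix rational $J_1,\dots,J_{2q}$ for which no $e_j$ vanishes and $H$ is squarefree. Since $W_0[E]=1$, the conditions (a)--(c) now hold with $\delta=0$.

\emph{Step 4: small $\delta>0$.} Replace $H$ by $H+tZ$, where $\deg Z<q$. This changes neither its constant term nor its leading term. Consider the congruence
\begin{equation}\label{eqn:5-9}
W_\delta[Q(H+tZ)]\equiv(H+tZ)R\pmod Q,
\end{equation}
where the left side is formed with the numbers $\chi_i$ of the polynomial $QH$. By (\ref{eqn:5-7}), it is a system of $q$ linear equations for the $q$ coefficients of $Z$, whose entries lie in
$\Q[\delta]$. For $\delta=0$ it reads $tZR\equiv0\pmod Q$. Its only solution is then $Z=0$, because $tR$ is prime to $Q$.

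Hence for small rational $\delta>0$, the system (\ref{eqn:5-9}) has a solution
$Z_\delta\in\Q[t]$, and $Z_\delta\to0$ as $\delta\to0$. For small $\delta$, the coefficients of $Q(H+tZ_\delta)$ have the same signs as those of $QH$, so the $\chi_i$ used in (\ref{eqn:5-9})
are the correct ones. Thus the divisibility in (c) holds for $H+tZ_\delta$, and the quotient tends to the polynomial $T$ of Step 3. Apart from the value at $0$, the other requirements in (a)--(c) are open
conditions. So $(\eta,\delta,H+tZ_\delta)$ is a triple as required when $\delta$ is sufficiently small.
\end{proof}

\section{Open problems}\label{section6}
The following questions are left open.
\begin{enumerate}
\item Does Proposition \ref{prop:max} hold for non-regular polynomials? More weakly, does the converse of Corollary \ref{cor:hard} hold?
\item For regular $P\in\Z[X]$, give an explicit bound, in terms of the degree and the length of $P$, for the least $N$ with $\lambda_N=\lambda$.
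\item Is the degree of the algebraic number $l(P)$ bounded in terms of the degree of $P\in\Z[X]$ alone?
\item Let $P$ be the minimal polynomial of a Salem number. When is the infimum defining $l(P)$ attained?
\end{enumerate}

\end{document}
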